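\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand\bI{\mathbf{I}}
\newcommand\ul{\underline}

\title{Asymptotics and Extremal Consecutive Patterns\\ in Inversion Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Auli and Elizalde gave recurrences for inversion sequences avoiding a consecutive pattern of length $3$. We determine the asymptotic behavior for every consecutive pattern of length at least $3$: the number of avoiders of length $n$ is asymptotic to $C\rho^n n^{\alpha}n!$. Here $\rho$ is the growth rate of the same pattern in permutations, and $\alpha$ is a new invariant with a combinatorial formula. We compute $\alpha$ for all patterns of length $3$, proving formulas stated by Kot\v{e}\v{s}ovec. We then show that $\ul{1023\ldots(r-1)}$ is the unique least avoided pattern of each length $r\ge3$, and we find the most avoided patterns for all even lengths and all sufficiently large odd lengths. Unlike in permutations, the latter have about $r/2$ distinct letters, and their shape depends on $r$ modulo $6$.
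\end{abstract}

\section{Introduction}

An \emph{inversion sequence} of length $n$ is a word $e_1e_2\dots e_n$ of integers with $0\le e_i<i$. The set $\bI_n$ of these words has $n!$ elements and encodes the symmetric group $S_n$. Classical patterns in $\bI_n$ were first considered by Corteel, Martinez, Savage and Weselcouch~\cite{CMSW} and by Mansour and Shattuck~\cite{MS}. Auli and Elizalde~\cite{AE} introduced the consecutive version, enumerated the avoiders of patterns of length $3$, and found the Wilf classes up to length $4$. Patterns of relations, vincular patterns and bijective proofs were treated later~\cite{AE2,AE3,Fer}.

A \emph{pattern} is a word $p=p_1\dots p_r$ whose set of letters is $\{0,1,\dots,d-1\}$ for some $d$. The \emph{reduction} of a word is the pattern that is order-isomorphic to it. All our patterns are consecutive, and we underline specific ones as a reminder.

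\begin{defin}
A word $w$ has an \emph{occurrence} of $p$ in position $i$ if $w_i\dots w_{i+r-1}$ reduces to $p$, and it \emph{avoids} $p$ if it has no occurrence. We write $\bI_n(p)$ and $S_n(p)$ for the sets of avoiders in $\bI_n$ and $S_n$. We say that $p$ is \emph{more avoided} than $p'$ if $|\bI_n(p)|>|\bI_n(p')|$ for all large $n$.
\end{defin}

\begin{defin}
An integer $1\le s<r$ is a \emph{shift} of $p$ if $p_1\dots p_{r-s}$ and $p_{s+1}\dots p_r$ have the same reduction. A \emph{link} of shift $s$ is a pattern of length $r+s$ with occurrences of $p$ in positions $1$ and $s+1$. The pattern $p$ is \emph{non-overlapping} if its only shift is $r-1$.
\end{defin}

\begin{exa}
The shifts of $\ul{1100}$ are $2$ and $3$, and its links are $\ul{221100}$ and $\ul{2211100}$.
\end{exa}

Two theorems govern the asymptotics of consecutive patterns in permutations. Ehrenborg, Kitaev and Perry~\cite[Corollary 1.4]{EKP} proved that if $p$ has length $r\ge3$ and no repeated letters, then
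\begin{equation}\label{eq:EKP}
u_n:=|S_n(p)|/n!\sim \gamma_p\,\rho_p^{\,n}
\end{equation}
for constants $\gamma_p>0$ and $0<\rho_p<1$. If $p$ has a repeated letter, then \eqref{eq:EKP} holds trivially with $\rho_p=1$. Elizalde~\cite{Eli} proved that $\ul{12\ldots r}$ is a most avoided pattern in permutations, and that $\ul{12\ldots(r-2)r(r-1)}$ is a least avoided one. These theorems settled conjectures of Warlimont, of Elizalde and Noy, and of Nakamura.

To our knowledge, neither problem has been solved for inversion sequences. Asymptotics can be read from the formulas in~\cite{AE} for constant patterns, increasing patterns and $\ul{021}$. For some other patterns of length $3$, Kot\v{e}\v{s}ovec has recorded asymptotic formulas without proof; see~\cite[A200404, A328442]{OEIS}. The difficulty is that entries can be equal and that the alphabet grows with the position, so there is no single transfer operator. Both features turn out to affect the answer.

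\section{Summary of Results}

Let $W$ be a set of patterns of length $L$. Suppose that $c(W)>0$ of them have no repeated letters, and let $\mu(W)$ be the average position of the largest letter in these. Let $b(W)$ be the number of patterns in $W$ with exactly $L-1$ distinct letters. Define
\[
a(W)=\mu(W)+\frac{b(W)}{c(W)}-L .
\]
Let $V_L(p)$ be the set of patterns of length $L$ that avoid $p$.

\begin{thm}\label{thm:main}
Let $p$ be a pattern of length $r\ge3$. The limit $\alpha_p=\lim_{L\to\infty}a(V_L(p))$ exists, and there are constants $C_p>0$ and $\beta_1,\beta_2,\dots$ such that, for every $J\ge0$,
\[
|\bI_n(p)|=C_p\,\rho_p^{\,n}\,n^{\alpha_p}\,n!\left(1+\frac{\beta_1}{n}+\dots+\frac{\beta_J}{n^J}+O(n^{-J-1})\right).
\]
If $p$ has exactly $r-1$ distinct letters, then $\alpha_p=-1/(r-1)!$. If it has fewer, then $\alpha_p=0$.
\end{thm}

Table~\ref{tab} gives $\rho_p$ and $\alpha_p$ for $r=3$. The rows for $\ul{120}$ and $\ul{210}$ confirm the growth rates and exponents in the two OEIS entries cited above.

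\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Pattern $p$ & $\rho_p$ & $\alpha_p$\\
\hline
$\ul{102}$ & $1/z_0$ & $\frac23(\exp y-1-y)\approx0.2949$\\
$\ul{120}$ & $1/z_0$ & $\frac13(\exp y-1+2y)\approx0.9609$\\
$\ul{021}$ & $1/z_0$ & $\exp y-1\approx1.2558$\\
$\ul{201}$ & $1/z_0$ & $\frac23(\exp y-1+2y)\approx1.9219$\\
$\ul{012}$ & $3\sqrt3/(2\pi)$ & $0$\\
$\ul{210}$ & $3\sqrt3/(2\pi)$ & $2\pi/(3\sqrt3)\approx1.2092$\\
$\ul{001},\ul{010},\ul{011},\ul{100},\ul{101},\ul{110}$ & $1$ & $-1/2$\\
$\ul{000}$ & $1$ & $0$\\
\hline
\end{tabular}
\caption{Patterns of length $3$. Here $z_0\approx1.2755$ solves $\int_0^{z_0}\exp(-t^2/2)\,dt=1$, and $y=z_0^2/2$.}\label{tab}
\end{table}

The next two theorems identify the extremal patterns.

\begin{thm}\label{thm:least}
For every $r\ge3$, all other patterns of length $r$ are more avoided than $\ul{1023\ldots(r-1)}$.
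\end{thm}

\begin{thm}\label{thm:most}
In each case below, the listed patterns are more avoided than all other patterns of length $r$.
\begin{enumerate}
\item[(i)] For $r=3,4,6$: the patterns $\ul{000}$, $\ul{0000}$, $\ul{101010}$, respectively.
\item[(ii)] For $r=2d\ge8$: the pattern $\ul{(d-1)(d-1)\ldots221100}$.
\item[(iii)] For $r=2d+1$ sufficiently large, with $k=\lfloor r/3\rfloor$: the first $r$ entries of $B_0B_1B_2\cdots$, where
\[
B_t=\begin{cases}
(d-1-t)\,(k-1-t)\,(d-1-t)&\text{if } r\equiv0\pmod3,\\
(d-1)\,(d-2-t)\,(k-1-t)&\text{if } r\equiv1\pmod3,\\
(d-1-t)\,(d-1-t)\,(k-1-t)&\text{if } r\equiv2\pmod3.
\end{cases}
\]
If $r\equiv1\pmod 3$, the list contains three more patterns, all Wilf equivalent to this one. They are obtained by swapping the last two entries of every $B_t$, by replacing every letter $x<d-1$ with $d-2-x$, or by doing both.
\end{enumerate}
\end{thm}

\begin{exa}
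For $r=9,11,13$, the construction in (iii) produces $\ul{323212101}$, $\ul{44233122011}$ and $\ul{5435325215105}$. These illustrate the three shapes; we do not claim that such short ones are extremal.
\end{exa}

For the finitely many remaining odd lengths, we prove only that a most avoided pattern begins with its largest letter and has exactly $(r-1)/2$ distinct letters (Proposition~\ref{prop:balanced}).

Section~\ref{sec:general} proves Theorem~\ref{thm:main}. Section~\ref{sec:distinct} establishes Table~\ref{tab} and Theorem~\ref{thm:least}, and Section~\ref{sec:repeated} proves Theorem~\ref{thm:most}. Throughout, $e=e_1e_2\dots$ has independent entries, with $e_i$ uniform on $\{0,\dots,i-1\}$, and $q_n=|\bI_n(p)|/n!$.

\section{Consecutive Patterns of Arbitrary Length}\label{sec:general}

Fix $p$ of length $r\ge3$, and write $\rho=\rho_p$. Let $Q_L(m)$ be the probability that the window $e_{m+1}\dots e_{m+L}$ avoids $p$. We first expand $Q_L(m)$ in powers of $1/m$. Then we show that a short window nearly determines $q_n/q_{n-1}$.

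\subsection{Short windows}

\emph{Mark} an entry of the window if it is at least $m$ or if it equals an earlier entry of the window. The unmarked entries are distinct.

\begin{lem}\label{lem:window}
Let $W$ be a set of patterns of length $L$ with $c(W)>0$.
\begin{enumerate}
\item[(a)] For $m\ge1$, the probability that the window reduces to an element of $W$ is $F_W(1/m)$, where $F_W$ is a rational function with $F_W(0)=c(W)/L!$ and $F_W'(0)=L\,a(W)F_W(0)$.
\item[(b)] Suppose that, for each $k\ge0$ and each set of $k$ marked positions, at most $(L-k)!\,UK^k$ relative orders of the unmarked entries are compatible with $W$. Then $|F_W(x)-F_W(0)|\le U/2$ for all complex $x$ with $|x|\le\kappa/L^2$, where $\kappa>0$ depends only on $K$.
\end{enumerate}
\end{lem}

\begin{proof}
The \emph{type} of the window records the relative order of the entries less than $m$, and the difference $e_i-m$ for each other entry. Let $N_k$ be the number of types with $k$ marked entries and reduction in $W$. This number does not depend on $m$, and each such type is realized by $\binom m{L-k}$ words. Dividing by $(m+1)\cdots(m+L)$, we obtain
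\[
F_W(x)=\sum_{k=0}^L\frac{N_k\,x^k}{(L-k)!}\cdot\frac{\prod_{0\le i<L-k}(1-ix)}{\prod_{1\le i\le L}(1+ix)}.
\]
We have $N_0=c(W)$. Since $e_{m+i}$ has $i$ possible values that are at least $m$, we also have $N_1=b(W)+\mu(W)c(W)$. Thus $F_W'(0)/F_W(0)=LN_1/N_0-L^2=L\,a(W)$.

For (b), there are at most $L^k$ sets of marked positions, and at most $2L$ options for each marked entry. Hence $N_k/(L-k)!\le U(2KL^2)^k$. Each quotient of products above is $1+O(L^2|x|)$, so the bound holds for small $\kappa$.
\end{proof}

Take $W=V_L(p)$ and write $F_L=F_W$. By \eqref{eq:EKP}, there is $K_0$ with $K_0^{-1}\rho^j\le u_j\le K_0\rho^j$ for all $j\ge0$. Any $k\ge1$ marked entries cut the window into $k+1$ possibly empty segments, each of which must avoid $p$. The proportion of relative orders with this property is at most $K_0^{k+1}\rho^{L-k}\le u_L(K_0^3/\rho)^k$. Therefore
\begin{equation}\label{eq:disc}
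Q_L(m)=F_L(1/m),\qquad |F_L(x)-u_L|\le u_L/2\quad\text{for }|x|\le\kappa/L^2 .
\end{equation}

\subsection{A comparison proved via a bijection}

Let $\epsilon>0$ be small and fixed, and let $n$ be large. Call a value \emph{low}, \emph{middle} or \emph{high} if it lies in $[0,\epsilon n)$, $[\epsilon n,n-2\epsilon n)$ or $[n-2\epsilon n,n-\epsilon n)$, respectively. A \emph{box} is a set of words $J_1\times\dots\times J_{2r}$, where the $J_i$ are disjoint intervals, each consisting of $\lfloor\epsilon n/(2r)\rfloor$ low values or of that many high values.

\begin{lem}\label{lem:box}
There is a box such that $vwv'$ avoids $p$ whenever $w$ is in the box and each of $v,v'$ is a word of $r-1$ distinct middle values.
\end{lem}

\begin{proof}
Any $r$ consecutive entries of $vwv'$ are distinct, so any box works if $p$ has a repeated letter. Otherwise, by the symmetry between low and high, assume that $p$ ends with an ascent. Let $w_1,\dots,w_r$ be low and decreasing, so that no occurrence ends at or before $w_r$.

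If $p$ begins with an ascent, let $w_{r+1},\dots,w_{2r}$ be high and decreasing. If $p$ begins with a descent, let them be low and increasing; place them above $w_1$ if $p_1>p_r$, and below $w_r$ otherwise. In both cases no occurrence starts at or after $w_{r+1}$. So an occurrence would start in the first half of $w$ and end in the second half. In the first case this is impossible because $w$ has only one ascent. In the second case, its first and last entries would be in the wrong order.
\end{proof}

The next proof combines an exchange of tails, as in~\cite{GV}, with a local modification argument in the spirit of Kesten's pattern theorem~\cite{Kes}.

\begin{lem}\label{lem:forget}
There are constants $A>0$ and $0<\theta<1$ with the following property. If $n$ is large, $3\le L\le n^{1/3}$, $m=n-L$ and $n^A\theta^L\le1/2$, then
\[
\left|\log\frac{q_n}{q_{n-1}}-\log\frac{Q_L(m)}{Q_{L-1}(m)}\right|\le 2n^A\theta^L .
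\]
\end{lem}

\begin{proof}
We consider words indexed by an interval, in which the entry in position $i$ lies in $\{0,\dots,i-1\}$. Let $\Omega_1$ be the set of pairs of $p$-avoiding words indexed by $[1,n]$ and $[m+1,n-1]$. Define $\Omega_2$ in the same way with $[1,n-1]$ and $[m+1,n]$. The two sets of unrestricted pairs have equal size, and the densities of $\Omega_1$ and $\Omega_2$ in them are $q_nQ_{L-1}(m)$ and $q_{n-1}Q_L(m)$.

We claim that both densities are at least
\begin{equation}\label{eq:density}
n^{-r-1}\rho^{2L}q_m .
\end{equation}
If $p$ has a repeated letter, then $q_n\ge n^{-r}$, because $(n-r+1)!$ inversion sequences have no repetition among any $r$ consecutive entries. Otherwise, given $x\in\bI_m(p)$ and an avoiding word $w_1\dots w_{L-2}$ placed on $[m+1,n-2]$, the word $x_1\dots x_m\,x_m\,w_1\,w_1\dots w_{L-2}$ lies in $\bI_n(p)$. Hence $q_n\ge q_mQ_{L-2}(m)/n^2$. In both cases the claim follows from \eqref{eq:disc} and $q_{n-1}\ge q_n$.

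Choose $N=\lfloor (L-1)/(4r-2)\rfloor$ disjoint blocks of $4r-2$ consecutive positions in $[m+1,n-1]$. Each block has a central \emph{core} of length $2r$ and two \emph{flanks} of length $r-1$. For a pair of words, call a block \emph{good} if in both words each flank consists of distinct middle values. Call it a \emph{cut} if, in addition, the core of each word lies in the box of Lemma~\ref{lem:box}.

Given a pair with a cut, exchange the parts of the two words that follow the center of the first cut. The new cores still lie in the box, so no occurrence is created. The first cut stays in the same place. This gives a bijection between the pairs with a cut in $\Omega_1$ and those in $\Omega_2$. It remains to show that at most a fraction $n^A\theta^L$ of each $\Omega_i$ has no cut.

For unrestricted pairs, the blocks are independent of each other and of the first $m$ entries. Each block fails to be good with probability at most $16r\epsilon$. So the pairs in $\Omega_i$ with fewer than $N/2$ good blocks have density at most $q_m2^N(16r\epsilon)^{N/2}$. Choose $\epsilon$ with $(64r\epsilon)^{1/2}\le\rho^{8r}/2$. By \eqref{eq:density}, these pairs form a fraction at most $n^{r+1}\rho^{-8r}2^{-N}$ of $\Omega_i$.

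Now take a uniform element of $\Omega_i$ and condition on all entries outside the cores. The cores become independent, since no occurrence can meet two of them. By Lemma~\ref{lem:box}, each good block is a cut with conditional probability at least $\eta=(\epsilon/(3r))^{4r}$. The fraction of $\Omega_i$ with no cut is thus at most $n^{r+1}\rho^{-8r}2^{-N}+(1-\eta)^{N/2}$, as required.
\end{proof}

\subsection{From windows to inversion sequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:EKP} and \eqref{eq:disc}, the functions
\[
G_L(x)=\log F_L\Big(\frac{x}{1-Lx}\Big)-\log F_{L-1}\Big(\frac{x}{1-Lx}\Big)=\sum_{j\ge0}g_{L,j}x^j
\]
are analytic and uniformly bounded on discs $|x|\le\kappa'/L^2$. Fix $J$. On the disc of half that radius, Cauchy's estimate shows that truncating the series after $x^J$ causes an error $O(L^{2J+2}|x|^{J+1})$. Note that $G_L(1/n)$ is the second logarithm in Lemma~\ref{lem:forget}.

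Let $N=\lceil\exp(\delta L)\rceil$, where $\delta>0$ is small in terms of $J$. Apply Lemma~\ref{lem:forget} with window lengths $L$ and $L+1$, and with $n=iN$. For large $L$ we get
\[
\sum_{j=0}^J\frac{g_{L+1,j}-g_{L,j}}{N^j}\,i^{-j}=O\big(L^{2J+2}N^{-J-1}\big)\qquad(1\le i\le J+1).
\]
The Vandermonde matrix $(i^{-j})$ is invertible and does not depend on $L$. Hence $g_{L+1,j}-g_{L,j}=O(L^{2J+2}/N)$ for $j\le J$, and each $g_{L,j}$ converges exponentially fast to a limit $g_j$.

Now apply Lemma~\ref{lem:forget} with $L=\lceil\log^2n\rceil$. It gives
\[
\log\frac{q_n}{q_{n-1}}=\sum_{j=0}^J\frac{g_j}{n^j}+O\Big(\frac{(\log n)^{4J+4}}{n^{J+1}}\Big).
\]
Since $J$ is arbitrary, summing over $n$ and exponentiating yields the stated expansion, with growth rate $\exp g_0$ and exponent $g_1$. Here $g_0=\lim\log(u_L/u_{L-1})=\log\rho$. By Lemma~\ref{lem:window}(a),
\[
g_{L,1}=L\,a(V_L(p))-(L-1)\,a(V_{L-1}(p)).
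\]
Averaging over $L$ shows that $a(V_L(p))\to g_1$.

Finally, suppose that $p$ has $d<r$ distinct letters. Then $c(V_L(p))=L!$ and $\mu(V_L(p))=(L+1)/2$. There are $L!(L-1)/2$ patterns of length $L$ with $L-1$ distinct letters. None of them contains $p$ if $d\le r-2$, and exactly $(L-r+1)(L-1)!/(r-1)!$ of them do if $d=r-1$. This gives the two values of $\alpha_p$.
\end{proof}

\section{Consecutive Patterns with No Repeated Letters}\label{sec:distinct}

In this section $p$ has no repeated letters unless stated otherwise, $z=1/\rho_p$, and $s=r-1$. For $r=3$, the values of $\rho_p$ in Table~\ref{tab} are due to Elizalde and Noy~\cite{EN}. For $r\ge4$, Elizalde~\cite[Section 2]{Eli} showed that $1<z<1.06$. In all cases, $z^s<s!$.

\subsection{Exponents computed via inclusion-exclusion}

For non-overlapping $p$, let $W_k$ be the set of patterns of length $ks+1$ with occurrences of $p$ in positions $1,s+1,\dots,(k-1)s+1$. These are the clusters of Goulden and Jackson~\cite{GJ}. Put $T_k=c(W_k)z^{ks}/(ks)!$. The set $W_0$ consists of the one-letter pattern, so $T_0=1$ and $a(W_0)=0$.

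\begin{prop}\label{prop:exponent}
If $p$ is non-overlapping, then
\[
\sum_{k\ge0}(-1)^k\frac{zT_k}{ks+1}=1\qquad\text{and}\qquad
\alpha_p\sum_{k\ge0}(-1)^kT_k=\sum_{k\ge0}(-1)^kT_k\,a(W_k).
\]
\end{prop}

\begin{proof}
Write $L=ks+1$, and let $\Gamma_k(m)$ be the probability that $e_{m+1}\dots e_{m+L}$ reduces to an element of $W_k$. Apply inclusion-exclusion to sets of occurrences, and split off the cluster containing the last entry. This gives
\[
q_n=\sum_{k:\,L\le n}(-1)^k\,\Gamma_k(n-L)\,q_{n-L}.
\]
Any $s$ consecutive entries of $e$ are distinct and in a prescribed order with probability at most $1/s!$. Hence $\Gamma_k(m)\le s!^{-k}$. After division by $q_n$, the terms with $k>\log^2n$ contribute $O(n^{-2})$, because $q_{n-L}/q_n\le n^{O(1)}z^L$ and $z^s<s!$.

For the other terms, note that a marked entry affects at most one of $k$ disjoint blocks of length $s$. So Lemma~\ref{lem:window} applies with $U=s!^{-k}$ and $K=s!$. Together with Theorem~\ref{thm:main}, it gives
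\[
\Gamma_k(n-L)\frac{q_{n-L}}{q_n}=\frac{zT_k}{L}+\frac{zT_k\,(a(W_k)-\alpha_p)}{n}+O\Big(\frac{L^4z^L}{s!^k\,n^2}\Big).
\]
Sum over $k$ with alternating signs, and compare the coefficients of $1$ and $1/n$.
\end{proof}

\begin{defin}
A non-overlapping pattern with no repeated letters is \emph{tight} if $\{p_1,p_r\}$ equals $\{0,r-2\}$ or $\{1,r-1\}$.
\end{defin}

For instance, $\tau=\ul{1023\ldots(r-1)}$ is tight. For any two tight patterns of length $r$, the inequalities defining $W_k$ form isomorphic or dual posets. So they have the same $c(W_k)$ and $b(W_k)$, and by the cluster method for permutations they have the same $\rho_p$; see~\cite[Section 3]{Eli}.

If $p_1=0$ and $p_r=r-2$, then each element of $W_k$ begins with its minimum. When one more occurrence is attached on the left, the only choice is the rank of its largest entry. Thus, for all tight patterns,
\begin{equation}\label{eq:tight}
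c(W_{k+1})=(ks+1)\,c(W_k),\qquad \frac{T_{k+1}}{T_k}=\frac{z^s}{(ks+2)\cdots(ks+s)} .
\end{equation}

\subsection{Patterns of length 3}

\begin{prop}
The exponents of the patterns of length $3$ are those in Table~\ref{tab}.
\end{prop}

\begin{proof}
Theorem~\ref{thm:main} covers the patterns with repeated letters. For $\ul{012}$, use \eqref{eq:EKP} and the identity $|\bI_n(\ul{012})|=|S_n(\ul{321})|$ from~\cite{AE}.

The four non-monotone patterns are tight, with $T_k=y^k/k!$. For $\ul{021}$, let $\mu_k=\mu(W_k)$ and $\nu_k=b(W_k)/c(W_k)$. Attach an occurrence to the left of an element of $W_{k-1}$ with $D$ distinct letters. Its peak is a new letter in $D$ ways, one of which makes it the maximum, and it is an old letter in $D-1$ ways. Hence
\[
\mu_k=2+\frac{2k-2}{2k-1}\,\mu_{k-1},\qquad \nu_k=\frac{2k-2}{2k-1}\,(\nu_{k-1}+1).
\]
For $k\ge1$, it follows that $\mu_k=(4k+2)/3$ and $\nu_k=(2k-2)/3$. For $\ul{102}$, $\ul{120}$ and $\ul{201}$, the value of $\mu(W_k)$ is $2k+1$, $2k+2-\mu_k$ and $1$, respectively. So for $k\ge1$, the values of $a(W_k)$ for $\ul{102},\ul{120},\ul{021},\ul{201}$ are
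\[
\frac{2k-2}3,\qquad-\frac{2k+1}3,\qquad-1,\qquad-\frac{4k+2}3 .
\]
Proposition~\ref{prop:exponent} gives $\alpha_p=\exp(y)\sum_{k\ge1}(-y)^ka(W_k)/k!$, which yields the table entries.

For $\ul{210}$, the run theorem~\cite{GJ} gives $q_n=\sum_{L\ge1}\varepsilon_L\Gamma_L(n-L)q_{n-L}$. Here $\varepsilon_L=1,0,-1$ for $L\equiv1,2,0\pmod3$, and
\[
\Gamma_L(m)=\frac{\binom{m+1}L}{(m+1)\cdots(m+L)}\le\frac1{L!}
\]
is the probability that the window is strictly decreasing. The set consisting of the decreasing pattern has $a(W)=1-L$. Let $\omega(x)=1-\sum_L\varepsilon_Lx^L/L!$. The proof of Proposition~\ref{prop:exponent} gives $\omega(z)=0$ and $\alpha_p\,\omega'(z)=-z\,\omega''(z)$. Since $\omega''+\omega'+\omega=0$, we have $\omega'(z)\ne0$ and $\alpha_p=z$.
\end{proof}

\begin{cor}
If $p$ has length $3$ and no repeated letters, then $|\bI_n(p)|$ satisfies no linear recurrence with polynomial coefficients. The same holds for the number $|S_n(\ul{143}2)|$ of permutations avoiding the vincular pattern $\ul{143}2$.
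\end{cor}

\begin{proof}
Otherwise $\sum q_nx^n$ satisfies a linear differential equation over $\mathbb Q(x)$, and its singularity $1/\rho_p$ is algebraic. But $2\pi/(3\sqrt3)$ is transcendental. So is $z_0$, because by the Siegel--Shidlovskii theorem~\cite{Shi} the function $\int_0^x\exp(-t^2/2)\,dt$ takes transcendental values at nonzero algebraic points. Finally, $|S_n(\ul{143}2)|=|\bI_n(\ul{120})|$ by~\cite{AE}.
\end{proof}

\subsection{The least avoided pattern}

Elizalde~\cite{Eli} proved that tight patterns minimize $\rho_p$. We need to know that they are the only minimizers, so we include a proof.

\begin{lem}\label{lem:strict}
If $r\ge4$ and $p$ is not tight, then $\rho_p>\rho_\tau$.
\end{lem}

\begin{proof}
The function $H(x)=1-x+x^r/r!-r\,x^{2r-1}/(2r-1)!$ decreases on $[1,1.06]$. By \eqref{eq:tight}, the first series in Proposition~\ref{prop:exponent} has decreasing terms for $\tau$, so $H(1/\rho_\tau)<0$. It suffices to show that $H(z)>0$.

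Take independent uniform variables in $[0,1]$, so that the first $n$ of them avoid $p$ with probability $u_n$. Let $D_n$ be the event that an occurrence ends in position $n$. Let $t$ be the smallest shift of $p$, and put
\[
g=\Pr(D_n\cap D_{n-t}),\qquad h_j=\Pr(D_{n-t-j}\mid D_n\cap D_{n-t})\le1/j!.
\]
Consider the event that $D_n$ holds and the first $n-r$ variables avoid $p$. It contains the event that the first occurrence ends in position $n$, and this is disjoint from the part where $D_{n-t}$ holds. A union bound on the latter part gives
\[
\frac{u_{n-r}}{r!}\ge(u_{n-1}-u_n)+g\,u_{n-r-t}-g\sum_{j=\max(t,r-t)}^{r-1}h_j\,u_{n-r-t-j}.
\]
Divide by $u_n$ and let $n\to\infty$. With $h=\sum_jh_jz^j$, we see that it suffices to prove
\begin{equation}\label{eq:need}
g\,z^{r+t}(1-h)>r\,z^{2r-1}/(2r-1)! .
\end{equation}

Suppose that $(r,t)\ne(4,2)$. Then only $j\ge3$ occur, so $h<0.27$. If $t\le r-2$, then $gz^{r+t}\ge z^{r+t}/(r+t)!\ge z^{2r-2}/(2r-2)!$, and \eqref{eq:need} follows from $0.73(2r-1)>1.06r$.

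If $t=r-1$, assume by symmetry that $p_1<p_r$ and $p_1+p_r\le s$. Then
\[
(2r-1)!\,g=\binom{p_1+p_r}{p_1}\binom{2s-p_1-p_r}{s-p_1}.
\]
For $p_1\ge1$ this is at least $3s\ge2r$. For $p_1=0$, we have $p_r\ne s$ because $r-2$ is not a shift, and $p_r\ne s-1$ because $p$ is not tight. The product is then at least $\binom{s+2}2\ge2r$. In both cases \eqref{eq:need} holds.

For $(r,t)=(4,2)$, it is enough to have $720g(1-h)>0.61$. Up to symmetry there are four patterns:
\[
\begin{array}{c|cccc}
p&\ul{0213}&\ul{0312}&\ul{1302}&\ul{2301}\\ \hline
720g&2&1&2&1\\
\text{bound on }h_2&1/4&1/4&1/4&1/56\\
\text{bound on }h_3&1/6&2/27&2/27&1/6
\end{array}
\]
The bound $1/4$ holds because the two new variables must fall in given disjoint intervals. The bound $2/27$ is the maximum of $x^2(1-x)/2$. For $\ul{2301}$, the overlapping occurrences force a total order, so $h_2=6!/8!$. In each case $720g(1-h)>0.63$.
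\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:least}]
For $r=3$, use Table~\ref{tab}. Let $r\ge4$, and let $p\ne\tau$ be any pattern of length $r$. If $p$ has a repeated letter or is not tight, then $\rho_p>\rho_\tau$, and Theorem~\ref{thm:main} applies. So assume that $p$ is tight.

Suppose that $p_r\ne r-1$. Every cluster of $\tau$ ends with its maximum, so Proposition~\ref{prop:exponent} gives
\[
(\alpha_p-\alpha_\tau)\sum_{k\ge0}(-1)^kT_k=\sum_{k\ge1}(-1)^{k-1}T_k\big(ks+1-\mu(W_k)\big)\ge T_1-\sum_{k\ge2}ks\,T_k ,
\]
where $W_k$ refers to $p$. By \eqref{eq:tight}, we have $T_1<T_0$, and $T_{k+1}/T_k\le1.2/((s+2)(s+3))\le1/(8s)$ for $k\ge1$. Both the sum on the left and the last expression are therefore positive. Hence $\alpha_p>\alpha_\tau$.

Suppose finally that $p_1=1$ and $p_r=r-1$. We adapt the method of changing occurrences from~\cite{AE}. Rearranging an occurrence of $p$ into one of $\tau$ always produces an inversion sequence: the first and last entries stay fixed, the second is smaller than the first, and the others increase. Call an occurrence of $\tau$ \emph{movable} if the opposite rearrangement produces an inversion sequence.

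Both patterns are non-overlapping. So, for any set of positions, rearranging gives a bijection between sequences with occurrences of $p$ there and sequences with movable occurrences of $\tau$ there. By inclusion-exclusion, $|\bI_n(p)|$ counts the sequences with no movable occurrence of $\tau$. These include all of $\bI_n(\tau)$. For $n>r$ they also include $0\,1\,0\,3\,4\ldots(n-1)$, whose unique occurrence of $\tau$ is not movable. Thus $|\bI_n(p)|>|\bI_n(\tau)|$.
\end{proof}

\section{Consecutive Patterns with Repeated Letters}\label{sec:repeated}

Let $p$ have length $r$ and $d$ distinct letters. Let $A_i$ be the event that $e$ has an occurrence of $p$ in position $i$, and let $\varphi(p)=\Pr(\bigcup_iA_i)=1-\lim q_n$. If $\varphi(p)<\varphi(p')$, then $p$ is more avoided than $p'$. By Theorem~\ref{thm:main}, $\varphi(p)<1$ exactly when $d\le r-2$. This settles $r=3$, so assume that $r\ge4$.

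\subsection{Balanced patterns}

Let $M(w)$ be the expected number of occurrences of a pattern $w$ in $e$, and define
\[
E(L,D)=\frac{(D-1)!\,(L-D-2)!}{(L-2)!\,(L-1)!}=\frac1{(L-2)\,(L-1)!\,\binom{L-3}{D-1}} .
\]

\begin{lem}\label{lem:mass}
Let $w$ have length $L$ and $D\le L-2$ distinct letters. If $w$ begins with its largest letter, then $M(w)=E(L,D)$. Otherwise, $M(w)\ge E(L,D)+E(L,D-1)$.
\end{lem}

\begin{proof}
In the first case, an occurrence in position $i$ is a choice of $D$ values less than $i$. By Gauss's summation formula,
\[
M(w)=\sum_{i\ge D}\binom iD\frac{(i-1)!}{(i+L-1)!}=\frac{(D-1)!}{(D+L-1)!}\,{}_2F_1(D,D+1;D+L;1)=E(L,D).
\]
In the second case, any $D$ values that are at most $i$ can be used, and $\binom{i+1}D=\binom iD+\binom i{D-1}$.
\end{proof}

For a shift $s$, let $j(s)$ be the number of letters of $p$ missing from $p_1\dots p_{r-s}$. The same number of letters is missing from $p_{s+1}\dots p_r$.

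\begin{lem}\label{lem:extend}
Let $p$ be a nonconstant pattern with a repeated letter, and let $s$ be a shift of $p$.
\begin{enumerate}
\item[(a)] We have $s\ge2$ and $j(s)\le s-1$. If $r-d>\lceil r/s\rceil$, then $j(s)\le s-2$.
\item[(b)] Given any values of $e_1,\dots,e_{i+r-1}$, the probability of $A_{i+s}$ is at most $1/((r+1)(s-1)!)$.
\item[(c)] Suppose that $p$ begins with its largest letter. Given any values of $e_i,e_{i+1},\dots$, the probability of $A_{i-s}$ is at most $1/(d\,(s-1)!)$.
\end{enumerate}
\end{lem}

\begin{proof}
A pattern with shift $1$ is constant or strictly monotone, so $s\ge2$. Call a position a \emph{repeat} if its letter appears earlier. There are $r-d$ repeats, and if $t\le r-s$ is a repeat, then so is $t+s$. Hence $s-j(s)$ is the number of residue classes modulo $s$ that contain a repeat. This proves (a).

Write $j=j(s)$. The $s$ new entries are determined by a set of $j$ values. So the probabilities in (b) and (c) are at most
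\[
\frac{\binom{N+s-1}{j}}{N(N+1)\cdots(N+s-1)}=\frac1{j!\,N(N+1)\cdots(N+s-1-j)},
\]
where $N$ is the position of the leftmost new entry. For $N\ge j$, this is at most $1/(N(s-1)!)$. In (b) we have $N\ge r+1$. In (c) the probability is zero unless $N\ge d$.
\end{proof}

\begin{defin}
The pattern $p$ is \emph{balanced} if it begins with its largest letter and $d$ equals $\lfloor(r-1)/2\rfloor$ or $\lceil(r-1)/2\rceil$. We write $E_r$ for the common value of $M(p)=E(r,d)$ on balanced patterns.
\end{defin}

\begin{prop}\label{prop:balanced}
A pattern $p$ of length $r\ge4$ satisfies $\varphi(p)\le E_r$ if and only if it is balanced.
\end{prop}

\begin{proof}
Balanced patterns satisfy $\varphi(p)\le M(p)=E_r$. Suppose that $p$ is not balanced and $\varphi(p)\le E_r$, so that $d\le r-2$. A central binomial coefficient in row $r-3$ is at least $(r-1)/(r-3)$ times any noncentral one. By Lemma~\ref{lem:mass}, $M(p)\ge\lambda E_r$ with $\lambda=\min\{2,(r-1)/(r-3)\}$.

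Given $A_i$, the probability of a later occurrence overlapping this one is at most $1.72/(r+1)$, by Lemma~\ref{lem:extend}. This also holds for constant $p$, where such an occurrence forces $e_{i+r}=e_i$. The probability of a later disjoint occurrence is at most $\varphi(p)$, by independence. Summing over the position of the last occurrence gives
\[
E_r\ge\varphi(p)\ge\lambda E_r\Big(1-\frac{1.72}{r+1}-E_r\Big).
\]
Thus $\min\{1/2,\,2/(r-1)\}\le1.72/(r+1)+E_r$. This is false, since $E_r\le1/((r-2)(r-1)!)$.
\end{proof}

From now on $p$ is balanced. Any word covered by a chain of overlapping occurrences of $p$ then begins with its largest letter. Define $x_s$ so that $E_rx_s$ is the sum of $M(w)$ over the links $w$ of shift $s$. Let $\Delta_j=1,3,13,63,\dots$, for $j=0,1,2,3,\dots$, be the central Delannoy numbers. They count the ways to merge two chains of size $j$ with ties allowed, and they satisfy $\Delta_{j+1}\le6\Delta_j$.

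\begin{lem}\label{lem:bonf}
If $p$ is balanced, then $x_s\le\Delta_{j(s)}(2r-2)^{-s}$ for every shift $s$, and
\[
1-\sum_sx_s-\frac{E_r}2\le\frac{\varphi(p)}{E_r}\le1-\max_sx_s .
\]
\end{lem}

\begin{proof}
A link is determined by merging the two sets of $j(s)$ letters that do not appear in the overlap. Suppose that it has $D$ letters, so $d\le D\le d+s$. Since $d$ and $r-d-1$ are both at most $r/2$,
\[
\frac{E(r+s,D)}{E_r}\le\prod_{i=0}^{s-1}\frac{r/2+i}{(r-1+i)(r+i)}\le(2r-2)^{-s}.
\]
The lower bound on $\varphi(p)$ is Bonferroni's inequality. The upper bound follows from $\varphi(p)\le\sum_i\Pr(A_i\setminus A_{i-s})$.
\end{proof}

If $s$ is a shift, call the subwords of $p$ indexed by the residue classes modulo $s$ its \emph{tracks}. For tracks $X$ and $Y$, the entries $X_t,Y_{t'}$ compare in the same way as $X_{t+1},Y_{t'+1}$ whenever all four exist. So each track is constant or \emph{monotone}, by which we mean strictly monotone. A constant track with at least two entries lies entirely above or entirely below each monotone track.

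\begin{lem}\label{lem:two}
For $r\ge6$, the only balanced patterns with shift $2$ are $\ul{101010}$ and, for $r=2d$, the pattern $\sigma_r=\ul{(d-1)(d-1)\ldots1100}$.
\end{lem}

\begin{proof}
If both tracks are constant, then $d\le2$ and $p=\ul{101010}$. Otherwise one track is monotone, and it uses all letters because $\lfloor r/2\rfloor\ge d$. The other track is then monotone too, and $r=2d$. The first track decreases. If the second one increased, we would have $p_1>p_2$ and $p_{r-1}<p_r$, which is impossible.
\end{proof}

\subsection{Patterns of even length}

\begin{proof}[Proof of Theorem~\ref{thm:most}(i) and (ii)]
By Proposition~\ref{prop:balanced} and Lemma~\ref{lem:bonf}, it suffices to show that some $x_s$ for the listed pattern exceeds $\Sigma=\sum_sx_s+E_r/2$ for every other balanced pattern.

Let $r\ge8$. The pattern $\sigma_r$ has
\[
x_2=\frac{E(r+2,r/2+1)}{E_r}=\frac{r-2}{4r(r^2-1)} .
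\]
Every other balanced pattern has only shifts $s\ge3$, and $j(s)\le s-2$ by Lemma~\ref{lem:extend}(a). Hence it has
\[
\sum_sx_s\le\sum_{s\ge3}\frac{3\cdot6^{s-3}}{(2r-2)^s}=\frac3{8(r-1)^2(r-4)} .
\]
This is less than $0.65$ times the value of $x_2$ above, and $E_r/2$ is less than $0.01$ times that value.

Let $r=6$, so $E_r=1/1440$. The pattern $\ul{101010}$ has $x_2=1/105$. The pattern $\sigma_6$ has $x_2=1/210$ and $x_3=0$. All others have $x_2=0$ and $x_3\le0.003$. Since $j(s)\le d-1\le2$, we always have $x_4+x_5\le0.00143$. Thus $\Sigma<1/210+0.002<1/105$.

Let $r=4$, so $E_r=1/12$. The pattern $\ul{0000}$ has $x_1=1/6$. All others have $j(s)\le1$, so $\Sigma\le3/36+3/216+1/24<1/6$.
\end{proof}

\subsection{Patterns of odd length}

Let $r=2d+1$ and $k=\lfloor r/3\rfloor$. Asymptotic notation now refers to $r\to\infty$. Many patterns will agree to very high order, so we need a comparison that cancels their common terms exactly.

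\begin{lem}\label{lem:compare}
Let $p,p'$ be balanced, and let $\Lambda,\Lambda'$ be sets of their links. For a finite set $S$, consider the probability that $p$ occurs in all positions of $S$ and that successive occurrences in $S$, when they overlap, form links in $\Lambda$. Suppose that for every $S$ this equals the corresponding probability for $p'$ and $\Lambda'$. Let $R$ and $R'$ be the sums of $M(w)$ over the links outside $\Lambda$ and $\Lambda'$, respectively. Then
\[
\varphi(p')-\varphi(p)=R-R'+O\big((R+R')/r\big).
\]
\end{lem}

\begin{proof}
Write $1-\varphi(p)=\sum_S(-1)^{|S|}\Pr(\bigcap_{i\in S}A_i)$, and split each term according to the links formed by successive overlapping occurrences. Adding one more occurrence on the right, in all possible ways, multiplies the probability of a term by $O(1/r)$. Indeed, Lemma~\ref{lem:extend} handles the overlapping positions, and the disjoint ones contribute at most $E_r$. The same holds on the left. In particular, the series converges absolutely.

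The terms that use only links in $\Lambda$ cancel against those for $p'$. Of the other terms, those with $|S|=2$ add up to $R$. All the rest arise from these by adding occurrences on the right and on the left, so their absolute values add up to $O(R/r)$. The same applies to $p'$.
\end{proof}

Call a balanced pattern with shift $3$ a \emph{candidate}. Its tracks have lengths $k_1\ge k_2\ge k_3=k$.

\begin{lem}\label{lem:structure}
For large $r$, a candidate has at most one constant track, whose letter is then the largest or the smallest. Its monotone tracks consist of consecutive integers and all move in the same direction. If there is no constant track, they decrease.
\end{lem}

\begin{proof}
Two constant tracks would give $d\le k+3$. Two monotone tracks $X,Y$ share at least $2k-d\ge3$ letters, so $X_t=Y_{t'}$ for some interior entry $X_t$. This equality persists when $t$ and $t'$ are moved together. Hence $X$ and $Y$ have the same direction, and neither has a letter strictly between two successive letters of the other. A constant track lies on one side of both. The last assertion holds because $p_1$ is the largest letter.
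\end{proof}

We can now describe the links of a candidate. Number the letters of the monotone tracks $0,1,\dots,d'-1$ in the direction in which these tracks move, where $d'$ is $d$ or $d-1$. Track $a$ then occupies an interval $[o_a,o_a+k_a)$. For $1\le\ell<k$, call an integer $c\in[0,d'-\ell)$ an \emph{$\ell$-hole} if it lies in none of the intervals $[o_a,o_a+k_a-\ell)$. Let $g(\ell)$ be the number of $\ell$-holes.

In a link of shift $3\ell$, letter $c$ of the second occurrence equals letter $c+\ell$ of the first for each $c\in[0,d'-\ell)$ that is not a hole. The only freedom is in merging the two copies of the holes. So there are at most $6^{g(\ell)}$ such links, each with between $d+\ell$ and $d+\ell+g(\ell)$ letters. Exactly one has $d+\ell$ letters, and we call it \emph{regular}. If $g(\ell)>0$, there is also one with $d+\ell+1$ letters.

Call a link \emph{loose} if its shift is not of the form $3\ell$ with $\ell<k$. Loose links have shift at least $r-3$. Indeed, the comparisons between adjacent entries of $p$ have period $3$, and a shift $s\le r-4$ not divisible by $3$ would force them all to agree.

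\begin{lem}\label{lem:holes}
Let $\ell_0=k_1+k-d+1$ and $\delta=d-k$. Every candidate satisfies $g(\ell)\le\max\{0,\ell-\ell_0+1\}$. The candidates with $g(\ell_0)=1$, which we call \emph{finalists}, are the following.
\begin{enumerate}
\item[(a)] If $r\equiv0\pmod3$: those with $(o_1,o_2,o_3)$ equal to $(0,\delta,0)$, $(0,0,\delta)$ or $(0,\delta,\delta)$.
\item[(b)] If $r\equiv1\pmod3$: the four with constant first track, and those with $o_1=0$, one of $o_2,o_3$ equal to $\delta$, and the other in $\{0,1,\delta\}$.
\item[(c)] If $r\equiv2\pmod3$: the one with $(o_1,o_2,o_3)=(0,0,\delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that no track is constant. Then $o_1=0$ and some track has $o_a+k_a=d$. So all holes lie in $[k_1-\ell,\delta)$, which gives the bound. For $\ell=\ell_0$, the only possible hole is $\delta-1$. It is a hole exactly when each track has $o_a+k_a\le k_1$ or $o_a\ge\delta$. The second option forces $o_a=\delta$ and $k_a=k$. This gives the listed triples.

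If only tracks $a$ and $b$ are monotone, then $g(\ell)=\max\{0,d-1-k_a-k_b+\ell\}$. We have $k_a+k_b+1\ge k_1+k$, with equality exactly when $r\equiv1\pmod3$ and the first track is constant. In that case it remains to choose the direction and which monotone track is the upper one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:most}(iii)]
We discard the competitors in stages. By Proposition~\ref{prop:balanced}, only balanced patterns need to be considered.

\emph{Candidates beat the other balanced patterns.} A candidate has $x_3\ge cr^{-3}$ for an absolute constant $c>0$. By Lemma~\ref{lem:two}, any other balanced pattern has only shifts $s\ge4$, so it has $\sum_sx_s+E_r/2=O(r^{-4})$. Now apply Lemma~\ref{lem:bonf}.

\emph{Finalists beat the other candidates.} Let $p$ be a finalist and $p'$ a candidate that is not one. Occurrences joined by regular links force the pattern obtained by prolonging the tracks. For total shift $3\ell$, this pattern has length $r+3\ell$, has $d+\ell$ letters, and begins with its largest letter. Its probability in a given position is thus the same for all candidates. So Lemma~\ref{lem:compare} applies to the sets of regular links.

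We have $R\ge R_0:=E(r+3\ell_0,d+\ell_0+1)$. Since $\ell_0=r/6+O(1)$, we get $R_0=E_r\,r^{-r/2+o(r)}$. By Lemma~\ref{lem:bonf}, the loose links contribute at most $3\cdot6^d(2r-2)^{3-r}E_r=o(R_0)$ to $R'$.

The other nonregular links of $p'$ have shift $3(\ell_0+v)$ with $v\ge1$, and there are at most $6^{v+1}$ for each $v$. Suppose that such a link has length $L$ and $D$ letters. By Lemma~\ref{lem:holes}, both $D$ and $L-D$ are at least their values in $R_0$. The ratios $E(L+1,D)/E(L,D)$ and $E(L+1,D+1)/E(L,D)$ are at most $1/L$, so the link contributes at most $r^{-3v}R_0$. Thus $R'=o(R)$, and $\varphi(p)<\varphi(p')$. This settles the case $r\equiv2\pmod3$.

\emph{Finalists differ only in their loose links.} We claim that Lemma~\ref{lem:compare} applies to any two finalists, with $\Lambda$ and $\Lambda'$ the sets of links that are not loose. Distinct chains of overlapping occurrences are independent. So it suffices to match the words covered by one chain, keeping the first entry, which is the largest.

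For $r\equiv0$, these words consist of blocks $X_tY_tX_t$, $X_tX_tY_t$ or $X_tY_tY_t$, and the conditions on $X$ and $Y$ are the same in all three cases.

For $r\equiv1$ and no constant track, the word is determined by its first track $X_0>X_1>\dots>X_K$ and a track $Y_0>\dots>Y_{K-1}$ with offset $\delta$. Send it to the word with blocks $X_0X_{t+1}Y_t$ for $0\le t<K$, followed by $X_0$. This is a bijection onto the words for the pattern displayed in the theorem. Indeed, on both sides the only further conditions are that $Y_{t+i}=X_{t+i+\delta}$ for $0\le i\le k-\delta$, for each occurrence in position $3t+1$ of the chain.

The four patterns with constant first track are matched by swapping the monotone tracks, or by replacing each entry $x<X_0$ with $X_0-1-x$. This proves the claim. These four patterns begin and end with their largest letter, so overlapping occurrences have the same maximum and all shifts are multiples of $3$. The last bijections therefore apply to all chains, and the four patterns are Wilf equivalent by inclusion-exclusion.

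\emph{The loose links decide.} Let $E'=E(2r-1,2d-1)$. If the last letter of a balanced pattern is $b$, then it has $\binom{b+d-1}{b}$ links of shift $r-1$ with $2d-1$ letters, and each contributes $E'$.

Let $r\equiv0\pmod3$. Loose links have shift $r-2$ or $r-1$. The finalist $(0,\delta,0)$, which is the pattern in the theorem, ends with $\delta$, so $R\ge dE'$. The other two end with $0$ and do not have shift $r-2$. They have a single loose link, so $R'=E'=o(R)$.

Let $r\equiv1\pmod3$, so $\delta=d/3$. The patterns in the theorem end with $d-1$, so $R\ge4^{d+o(d)}E'$. In any other finalist, the last three entries are at most $\delta$. A loose link is then determined by merging the $\delta+1$ smallest letters of the first occurrence with the $d$ letters of the second. For each shift this leaves at most $2^{d+2\delta+2}$ links, each with $D\ge2d-\delta-1$ letters. In this range, lowering $D$ by one multiplies $E(L,D)$ by $(L-D-1)/(D-1)<3/2$. Hence
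\[
R'\le r^{O(1)}\,2^{5d/3}(3/2)^{d/3}E'=48^{d/3+o(d)}E'=o(R).
\]
In both cases, Lemma~\ref{lem:compare} completes the proof.
\end{proof}

\end{document}
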